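\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mm}{\mathfrak{m}^N}
\newcommand{\hr}{\hat r}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
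\newcommand{\sg}[1]{[\![#1]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Exact Cost of a Vortex: Large Deviations of Winding Numbers and Partial Currents for Symmetric Simple Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a full large deviation principle, with speed $N^2/\log N$, for the winding number of the two-dimensional symmetric simple exclusion process at every density, and we express the rate function by elliptic integrals. This closes the gap between the bounds of Qi \cite{Qi}, which match at density $\frac12$. The result is a case of a theorem with speed $N^d/\log N$, valid in every dimension $d\geq2$ and for non-equilibrium initial data. It also gives the large deviations of the current through a segment, or through a hypersurface with boundary, and so answers two questions of Bodineau--Derrida--Lebowitz \cite{BDL} for systems without reservoirs. The main step is a contraction estimate across scales for the singularly forced dynamics.
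\end{abstract}

\tableofcontents

\section{Introduction}

On the diffusive scale, the symmetric simple exclusion process (SSEP) is described by a density $\rho$ and a current $q$ with $\p_t\rho=-\dv q$ and $q=-\frac12\nabla\rho$. On a lattice of mesh $1/N$ in dimension $d$, other trajectories have probability exponentially small in $N^d$, with dynamical cost
\begin{equation}\label{eq:MFT}
\frac12\int_0^T\!\!\int\frac{|q+\frac12\nabla\rho|^2}{\sigma(\rho)}\,dx\,dt,\qquad \sigma(\rho):=\rho(1-\rho),
\end{equation}
see \cite{KOV,KL,BDGJL}. For some natural observables the infimum of \eqref{eq:MFT} is zero whatever value is prescribed, because the value can be produced by thin vortices. Their large deviations occur at a lower speed. This paper determines them.
\begin{itemize}
\item For the winding number in the disk we obtain matching upper and lower bounds at all densities, with an explicit rate function.
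\item In every dimension $d\geq 2$ we prove a large deviation principle for current observables that circulate around a submanifold of codimension two. The initial state may be deterministic and far from equilibrium. We also treat time horizons that tend to infinity at an arbitrary speed.
\end{itemize}

\begin{definition}\label{def:model}
Let $d\geq2$. Let $\Omega$ be the unit torus, or the closure of a bounded connected open subset of $\R^d$ with smooth boundary. Put $\Omega^N:=\Omega\cap N^{-1}\Z^d$, and let $e_1,\dots,e_d$ be the coordinate vectors of length $1/N$. A \underline{bond} is a pair $(x,i)$ with $x,x+e_i\in\Omega^N$. The SSEP $(\eta_t)$ is the Markov process on $\{0,1\}^{\Omega^N}$ with \underline{generator}
\[
L^N\varphi(\eta)=\frac{N^2}{2}\sum_{(x,i)}\big(\varphi(\eta^{x,x+e_i})-\varphi(\eta)\big),
\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. The \underline{empirical current} $\Q_t(x,i)$ is $N^{-1}$ times the net number of jumps from $x$ to $x+e_i$ up to time $t$.

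For functions on sites or on bonds, $\la g,g'\ra:=N^{-d}\sum gg'$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the corresponding $L^2$ and $L^1$ norms. A vector field $G$ on $\Omega$ is read on bonds as $G(x,i):=G_i(x)$. We set $\nabla^Ng(x,i):=N(g(x+e_i)-g(x))$, let $-\dv^N$ be the adjoint of $\nabla^N$, and put $\Delta^N:=\dv^N\nabla^N$.
\end{definition}

\subsection{Motivation: Partial Currents and Vortices}

Bodineau, Derrida and Lebowitz \cite{BDL} studied the current through a slit in a two-dimensional system. They showed that two vortices at the ends of the slit make the cost \eqref{eq:MFT} arbitrarily small, and they predicted that the lattice cutoff leaves a cost of order $1/\log N$. They confirmed the logarithm by computing the variance. In their conclusion they asked for the full large deviation function of such partial currents, and for their scaling in higher dimensions. Vortices at the ends of a slit were later considered for a single random walk in \cite{GP}. The current through a closed circle, which has no endpoints, is studied within the usual macroscopic theory in \cite{Li}.

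\subsection{The Winding Number and the Known Bounds}

Qi \cite{Qi} isolated a single vortex. Let $d=2$, let $\Omega$ be the closed unit disk $B_1$, and start from the Bernoulli product measure of density $\gamma\in(0,1)$. The \underline{winding number} is
\[
\la\Q_T,\V\ra,\qquad \V(x):=\frac{(-x_2,x_1)}{|x|^2},\qquad \V(0):=0 .
\]
For $J>0$, Theorem 2.4 of \cite{Qi} places the limit points of $\frac{\log N}{N^2}\log\PP[\la\Q_T,\V\ra\geq JT]$ between $-TF^\downarrow(J)$ and $-TF^\uparrow(J)$. Here, with $A:=\{e^{-1}\leq|x|\leq1\}$,
\begin{equation}\label{eq:Fup}
F^\uparrow(J):=\inf\Big\{\int_A\Big(\frac{|q|^2}{2\sigma(\rho)}+\frac{|\nabla\rho|^2}{8\sigma(\rho)}\Big)dx\ :\ \rho\in C^1(B_1;(0,1)),\ \rho|_{\p B_1}=\gamma,\ \int_Aq\cdot\V\,dx=J\Big\},
\end{equation}
and $F^\downarrow(J)$ is the cost of one trial profile. The two bounds agree for $\gamma=\frac12$, and they agree to leading order as $J\to\infty$. For $\gamma\neq\frac12$, however, $F^\downarrow(J)$ stays bounded away from zero as $J\downarrow0$.

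The gap comes from the analysis of the tilted dynamics. The relative entropy argument of \cite{Qi}, built on \cite{JM}, uses densities that are constant on $\{|x|\leq N^{-1/10}\}$. The optimal density varies on all scales down to $1/N$.

A logarithmic correction to the speed also appears for the occupation time of a site in $\Z^2$. That problem was solved by Chang, Landim and Lee \cite{CLL,LCL}. The description of the density as a function of $\log|x|/\log N$, and the gradient term of the cost below, go back to their work.

\medskip
\textit{Organization of the paper.} Section \ref{sec:main} contains the results and an outline of the method. Section \ref{sec:tools} collects subgaussian estimates and a replacement lemma. The upper bound is proved in Section \ref{sec:upper}. Section \ref{sec:lower} proves the lower bound and the main theorems, using a concentration estimate established in Section \ref{sec:conc}. The appendices treat the variational problem, the discrete heat equation, and crossing numbers.

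\section{Main Results}\label{sec:main}

We begin with the cost functions and the class of observables.

\begin{definition}\label{def:cost}
For $\gamma\in(0,1)$ and $\lambda,J\in\R$, the \underline{free energy} and the \underline{cost} of a vortex are
\begin{equation}\label{eq:Lambda}
\Lambda_\gamma(\lambda):=\pi\sup_{U}\int_0^1\Big(\lambda^2\sigma(U)-\frac{(U')^2}{4\sigma(U)}\Big)ds,\qquad
F_\gamma(J):=\sup_{\lambda\in\R}\{\lambda J-\Lambda_\gamma(\lambda)\}.
\end{equation}
The first supremum is over $U\in C^1([0,1];(0,1))$ with $U(0)=\gamma$. The value $U(s)$ represents the density at distance $N^{-s}$ from the vortex.
\end{definition}

\begin{definition}\label{def:vortex}
Let $\Sigma$ be a nonempty compact smooth $(d-2)$-dimensional submanifold of the interior of $\Omega$, without boundary, whose normal planes are oriented. It need not be connected. Let $dz$ be its volume measure and $|\Sigma|$ its volume. For $d=2$, $\Sigma$ is a finite set with counting measure.

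Put $r(x):=\operatorname{dist}(x,\Sigma)$. Fix $r_0\in(0,\frac1{10})$ such that $\{r\leq4r_0\}$ is a tubular neighbourhood of $\Sigma$ in the interior of $\Omega$. In it, $z(x)$ is the nearest point of $\Sigma$, $\boldsymbol r:=\nabla r$, and $\boldsymbol\theta$ is the rotation of $\boldsymbol r$ by $+\pi/2$ in the normal plane at $z(x)$.

A sequence $\ba=\ba^N$ of functions on bonds is a \underline{vortex field} with \underline{charge} $\kappa\in C(\Sigma)$ if
\begin{equation}\label{eq:vortex}
\ba=\V_\kappa+\nabla^N\psi+\bb,\qquad \V_\kappa:=\kappa(z)\frac{\boldsymbol\theta}{r}\one_{1/N\leq r\leq r_0},\qquad
\sup_N\big(\|\psi\|+\|\bb\|+N^{-1}\|\bb\|_\infty\big)<\infty .
\end{equation}
\end{definition}

The field $\V$ is a vortex field with $\Sigma=\{0\}$ and $\kappa=1$. For a second example, let $S$ be a compact smooth two-sided hypersurface in the interior of $\Omega$, with boundary $\Sigma\neq\varnothing$. Let $\mathcal N_T(S)$ be the net number of jumps across $S$ up to time $T$. Appendix \ref{app:cross} gives the precise convention and shows that $N^{-d}\mathcal N_T(S)=\la\Q_T,\ba\ra$ for a vortex field of charge $-1/(2\pi)$.

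\subsection{Statement of Main Results}

\begin{theorem}\label{th:winding}
\textup{\textbf{[Large Deviation Principle for the Winding Number]}}
Let $d=2$, $\Omega=B_1$ and $T>0$, and start from the Bernoulli measure of density $\gamma\in(0,1)$. Then $T^{-1}\la\Q_T,\V\ra$ satisfies the large deviation principle on $\R$ with speed $N^2/\log N$ and good rate function $TF_\gamma$. For every $J>0$,
\[
\lim_{N\to\infty}\frac{\log N}{N^2}\log\PP\big[\la\Q_T,\V\ra\geq JT\big]=-TF_\gamma(J)=-TF^\uparrow(J).
\]
\end{theorem}

For the general result put $\rho^N_t(x):=\E\,\eta_t(x)$, and assume the following.
\begin{itemize}
\item[(I)] The initial law is a product measure, possibly a point mass. There is a measurable $\rho_0:\Omega\to[0,1]$, with spatial mean in $(0,1)$, such that $\la\rho_0^N,\varphi\ra\to\int_\Omega\rho_0\varphi\,dx$ for all continuous $\varphi$.
\end{itemize}
Let $\rho_t$ solve $\p_t\rho=\frac12\Delta\rho$ with initial value $\rho_0$, and with Neumann condition if $\Omega$ has a boundary. For $t>0$ it is smooth and takes values in $(0,1)$.

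\begin{theorem}\label{th:general}
\textup{\textbf{[Vortices in Any Dimension, out of Equilibrium]}}
Let $d\geq2$ and $T>0$, and assume \textup{(I)}. Let $\ba$ be a vortex field with charge $\kappa$, and put $X_N(\ba):=\la\Q_T,\ba\ra-\E\la\Q_T,\ba\ra$. Then
\begin{equation}\label{eq:general}
\lim_{N\to\infty}\frac{\log N}{N^d}\log\E\exp\Big(\frac{N^d}{\log N}X_N(\ba)\Big)=\mathcal H(\kappa):=\int_0^T\!\!\int_\Sigma\Lambda_{\rho_t(z)}\big(\kappa(z)\big)\,dz\,dt .
\end{equation}
If $\ba_1,\dots,\ba_n$ are vortex fields on $\Sigma$ with charges $\kappa_1,\dots,\kappa_n$, then $(X_N(\ba_i))_{i\leq n}$ satisfies the large deviation principle on $\R^n$ with speed $N^d/\log N$. Its good rate function is the Legendre transform of $\lambda\mapsto\mathcal H(\sum_i\lambda_i\kappa_i)$.
\end{theorem}

\underline{\textit{Explanation of the formula:}} Distinct points of $\Sigma$, and distinct times, contribute additively. Each piece of the vortex sees the rest of the system only through the hydrodynamic density at its position.

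\begin{corollary}\label{cor:slit}
\textup{\textbf{[Current Through a Hypersurface]}}
Let $S$ be as above, and start from the Bernoulli measure of density $\gamma\in(0,1)$. For $T>0$ and $J>0$,
\[
\lim_{N\to\infty}\frac{\log N}{N^d}\log\PP\big[\mathcal N_T(S)\geq JTN^d\big]=-T\,|\p S|\,F_\gamma\Big(\frac{2\pi J}{|\p S|}\Big).
\]
For a segment or a smooth arc in dimension two, the limit is $-2TF_\gamma(\pi J)$.
\end{corollary}

In \cite{BDL} the time tends to infinity first. The next result shows that the order of the limits is immaterial when the number of particles is fixed.

\begin{theorem}\label{th:long}
\textup{\textbf{[Long Times]}}
Start from any law on configurations with $n_N$ particles, where $n_N/|\Omega^N|\to\gamma\in(0,1)$. For every vortex field $\ba$ with charge $\kappa$ and every sequence $T_N\to\infty$,
\[
\lim_{N\to\infty}\frac{\log N}{T_NN^d}\log\E\exp\Big(\frac{N^d}{\log N}\la\Q_{T_N},\ba\ra\Big)=\int_\Sigma\Lambda_\gamma(\kappa(z))\,dz .
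\]
In particular $\mathcal N_{T_N}(S)/(T_NN^d)$ satisfies the large deviation principle with speed $T_NN^d/\log N$ and rate function $J\mapsto|\p S|F_\gamma(2\pi J/|\p S|)$.
\end{theorem}

\subsection{Explicit Form of the Large Deviation Cost}

\begin{proposition}\label{prop:explicit}
The function $F_\gamma$ is finite, even and convex, and $F_\gamma=F^\uparrow$ on $(0,\infty)$. We have $F_{1/2}(J)=J^2/\pi$. If $m:=|2\gamma-1|>0$ and $J\neq0$, there is a unique $b\in(0,m)$ with
\begin{equation}\label{eq:param}
|J|=\frac\pi2\int_b^m\sqrt{\frac{1-y^2}{y^2-b^2}}\,dy,\qquad\text{and then}\qquad
F_\gamma(J)=\frac\pi4(1-b^2)\Big(\int_b^m\frac{dy}{\sqrt{(1-y^2)(y^2-b^2)}}\Big)^2 .
\end{equation}
Moreover $F_\gamma(J)\sim J^2/(4\pi\sigma(\gamma))$ as $J\to0$, and for some $c=c(\gamma)>0$,
\begin{equation}\label{eq:largeJ}
F_\gamma(J)=\frac1\pi\Big(|J|+\frac\pi2\big(1-2\sqrt{\sigma(\gamma)}\big)\Big)^2+O(e^{-c|J|})\qquad\text{as }|J|\to\infty .
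\end{equation}
\end{proposition}

The first-order equation for the optimizer that underlies \eqref{eq:param} is in \cite[Proposition B.2]{Qi}. The leading term $J^2/\pi$ of \eqref{eq:largeJ} is \cite[Corollary 2.6]{Qi}. For a segment, the behaviour at small $J$ corresponds to a variance $\pi^{-1}\sigma(\gamma)\log N$ per unit of microscopic time. This agrees with \cite[(4.12)]{BDL}, where the jump rates are twice ours.

\subsection{Proof Strategy: One Identity and a Contraction Across Scales}

We compute exponential moments and then apply the G\"artner--Ellis theorem. No result of \cite{Qi} is used.

\underline{\textit{Upper bound.}} Gradient fields do not contribute at our speed. This is a finite-time form of the gauge invariance of \cite{BDL}. We may therefore add a radial field with an arbitrary profile $f(s)$ to the observable. After a one-block replacement, in the manner of \cite{GPV,KOV}, the observable becomes the logarithm of a Radon--Nikodym derivative plus the integral of a concave quadratic polynomial $K$ of the local density. This is Proposition \ref{prop:identity}. Bounding $K$ by its maximum gives the upper bound.

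\underline{\textit{Lower bound.}} By the same identity and Jensen's inequality, it suffices to identify the local density under the tilted dynamics. We write Duhamel's formula for the difference between the local density and the target profile. The forcing has size $1/(r\log N)$, so the resulting integral operator is bounded but not small. However, it carries errors essentially from larger to smaller scales, like a Volterra operator in $s$. As in the classical treatment of Volterra equations, an exponential weight $e^{-Ms}$ makes it a contraction. This allows the density to vary on all scales, and no two-block estimate is needed.

\section{Subgaussian Estimates and the Replacement Lemma}\label{sec:tools}

From now on $\ell:=\log N$, $N$ is large, and $T$ is fixed. Constants $C$ do not depend on $N$. We assume (I), except in Section \ref{sec:long}.

Put $\eta^\circ_t:=\eta_t-\rho^N_t$. The process $\M_t:=\Q_t+\frac12\int_0^t\nabla^N\eta_{t'}dt'$ is a martingale. For a bounded deterministic field $G_t$ on bonds, let $\M(G):=\int_0^T\la G_t,d\M_t\ra$, and let $\Q^\circ(G)$ be $\int_0^T\la G_t,d\Q_t\ra$ minus its mean. Then
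\begin{align}
\Q^\circ(G)&=\M(G)-\frac12\int_0^T\la G_t,\nabla^N\eta^\circ_t\ra dt,\label{eq:QM}\\
\Q^\circ(\nabla^Nh)&=\la h_T,\eta_T^\circ\ra-\la h_0,\eta_0^\circ\ra-\int_0^T\la\p_th_t,\eta^\circ_t\ra dt.\label{eq:cons}
\end{align}
The second identity is conservation of particles. It holds whenever $h$ is Lipschitz in time.

Let $\Upsilon(a):=e^a-1-a$ and
\[
\mathcal A(G,\eta):=\frac{N^{2-d}}2\sum_{(x,i)}\Big[\eta(x)(1-\eta(x+e_i))\Upsilon\Big(\frac{G(x,i)}N\Big)+\eta(x+e_i)(1-\eta(x))\Upsilon\Big(-\frac{G(x,i)}N\Big)\Big].
\]
By the Girsanov formula for jump processes \cite[Appendix 1]{KL},
\begin{equation}\label{eq:girsanov}
\mathcal E(G):=\exp\Big(N^d\M(G)-N^d\int_0^T\mathcal A(G_t,\eta_t)dt\Big)
\end{equation}
is the density with respect to $\PP$ of the process with the same initial law in which the rates of forward and backward jumps along $(x,i)$ are multiplied by $e^{\pm G_t(x,i)/N}$. Since $0\leq\Upsilon(a)\leq a^2$ for $|a|\leq1$,
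\begin{equation}\label{eq:mart}
\log\E\big[e^{N^d\M(G)}\,\big|\,\eta_0\big]\leq\frac{N^d}2\int_0^T\|G_t\|^2dt\qquad\text{if }\|G\|_\infty\leq N .
\end{equation}

\subsection{Subgaussian Estimates}

Gaussian concentration at a fixed time is known from negative dependence, see for instance \cite{PP}. We also need it for currents. The proof below uses the familiar duality between exponential moments and entropy, as in \cite{BG}.

\begin{lemma}\label{lem:gauss}
For every product initial law, every function $g$, every $t\geq 0$, and every $G$ with $\|G\|_\infty\leq N/2$,
\[
\log\E e^{N^d\la g,\eta_t^\circ\ra}\leq2N^d\|g\|^2,\qquad
\log\E e^{N^d\Q^\circ(G)}\leq2N^d\int_0^T\|G_t\|^2dt .
\]
\end{lemma}

\begin{proof}
Let $Y:=\la g,\eta^\circ_T\ra+\int_0^T\la G_t,\nabla^N\eta_t^\circ\ra dt$. Let $\PP'$ be the probability measure with density proportional to $e^{N^dY}$, and let $H$ be its entropy relative to $\PP$. Put $m_t:=\E'\eta^\circ_t$. Then $|m_t|\leq1$. For fixed $N$ the density of $\PP'$ is bounded, so $m$ is Lipschitz in time. Define
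\[
\mathcal D:=\|m_0\|^2+\|m_T\|^2+\int_0^T\|\nabla^Nm_t\|^2dt,\qquad Y':=\la m_0,\eta_0^\circ\ra+\M(\nabla^Nm).
\]
By \eqref{eq:QM} and \eqref{eq:cons},
\[
Y'=\la m_T,\eta^\circ_T\ra-\int_0^T\la\p_tm_t,\eta_t^\circ\ra dt+\frac12\int_0^T\la\nabla^Nm_t,\nabla^N\eta^\circ_t\ra dt,
\]
so $\E'Y'=\mathcal D/2$. Hoeffding's lemma for $\eta_0$ and \eqref{eq:mart} give $\log\E e^{N^dY'/2}\leq N^d\mathcal D/8$. The entropy inequality then yields $H\geq N^d(\mathcal D/4-\mathcal D/8)$. Hence
\[
N^{-d}\log\E e^{N^dY}=\E'Y-N^{-d}H\leq\la g,m_T\ra+\int_0^T\la G_t,\nabla^Nm_t\ra dt-\frac{\mathcal D}8\leq2\|g\|^2+2\int_0^T\|G_t\|^2dt .
\]
The case $G=0$, $T=t$ is the first claim. The second follows from the case $g=0$, together with \eqref{eq:QM}, \eqref{eq:mart} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{definition}
For a sequence $Y=Y_N$ of random variables, put
\[
\Psi_N(Y):=\frac{\ell}{N^d}\log\E\exp\Big(\frac{N^d}{\ell}Y\Big).
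\]
Let $\sg Y$ be the smallest $a\in[0,\infty]$ such that $\limsup_N\Psi_N(cY)\leq a^2c^2$ for all $c\neq0$. We call $Y$ \underline{negligible} if $\sg Y=0$, and write $Y\simeq Y'$ if $Y-Y'$ is negligible.
\end{definition}

By H\"older's inequality $\Psi_N$ is convex and $\sg\cdot$ is a seminorm. If $Y$ is negligible and $|Y'|\leq C|Y|+o(1)$ with a deterministic $o(1)$, then $Y'$ is negligible. Lemma \ref{lem:gauss} gives
\begin{equation}\label{eq:sgQ}
\sg{\Q^\circ(G)}^2\leq\limsup_N\frac2\ell\int_0^T\|G_t\|^2dt\qquad\text{if }\|G\|_\infty=O(N).
\end{equation}
It also shows that $\la g,\eta_t^\circ\ra$ is negligible if $\|g\|=O(1)$. By convexity, so is $\int_0^T\la g_t,\eta_t^\circ\ra dt$ if $\sup_t\|g_t\|=O(1)$.

\begin{lemma}\label{lem:stab}
If $\sg Y,\sg{Y'}\leq a$ and $\sg{Y-Y'}<1$, then $\limsup_N|\Psi_N(Y)-\Psi_N(Y')|\leq(3a^2+2)\sg{Y-Y'}$.
\end{lemma}

\begin{proof}
Let $\sg{Y-Y'}<\delta<1$, and write $Y'=(1-\delta)Y+\frac\delta2(2Y)+\frac\delta2\cdot\frac2\delta(Y'-Y)$. Convexity and $-\Psi_N(Y)\leq\Psi_N(-Y)$ give
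$\Psi_N(Y')-\Psi_N(Y)\leq\delta(a^2+2a^2+2)+o(1)$. Now exchange $Y$ and $Y'$.
\end{proof}

\subsection{Lattice Sums near the Vortex}

Put $\hr:=\max(r,1/N)$. Since $\Sigma$ is compact and smooth of codimension two,
\begin{equation}\label{eq:count}
N^{-d}\,\#\{x\in\Omega^N:|x-y|\leq R,\ r(x)\leq\delta\}\leq CR^{d-2}\delta^2\qquad(1/N\leq\delta\leq R).
\end{equation}
Summing over dyadic values of $\hr$ gives $\|\hr^{-1}\|^2\leq C\ell$ and $\|\hr^{-2}\|^2\leq CN^2$. In the same way, for $0<\beta\leq\frac12$ and $\delta,R\geq1/N$,
\begin{equation}\label{eq:sums}
N^{-d}\sum_{r(x)\leq\delta}\hr(x)^{\beta-2}\leq\frac C\beta\,\delta^\beta,\qquad
N^{-d}\sum_{|x-y|\leq R}\hr(x)^{\beta-2}\leq\frac C\beta\,R^{d-2+\beta},
\end{equation}
with $C$ independent of $\beta$. The factor $1/\beta$ comes from $\sum_{n\geq0}2^{-n\beta}$. In the second sum, the sites with $\hr\geq R$ contribute at most $CR^dR^{\beta-2}$.

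\begin{lemma}\label{lem:kernel}
There is $C_0$ such that for all $N$, all $\beta\in(0,\frac12]$ and all $y\in\Omega^N$,
\[
N^{-d}\sum_{x\in\Omega^N}\frac{\hr(x)^{\beta-2}}{(|x-y|+1/N)^{d-1}}\leq\frac{C_0}\beta\,\hr(y)^{\beta-1}.
\]
\end{lemma}

\begin{proof}
If $|x-y|\leq\hr(y)/2$, then $\hr(x)\geq\hr(y)/2$. These sites contribute at most $C\hr(y)^{\beta-2}\hr(y)$. For $R=2^n\hr(y)$ with $n\geq0$, the shell $R/2<|x-y|\leq R$ contributes at most $C\beta^{-1}R^{\beta-1}$ by \eqref{eq:sums}. Sum over $n$.
\end{proof}

On $\{r\leq2r_0\}$ we use the scale variable $s(x):=\ell^{-1}\log(1/\hr(x))\in[0,1]$. A function of $(t,z,s)$ is identified with its value at $(t,z(x),s(x))$. Define a measure on sites by
\[
\mm(g):=\frac1\ell\big\la\hr^{-2}\one_{r\leq2r_0},g\big\ra .
\]
For $\varphi\in C(\Sigma\times[0,1])$ and $\delta>0$,
\begin{equation}\label{eq:riemann}
\mm(\varphi)\to2\pi\int_\Sigma\int_0^1\varphi\,ds\,dz,\qquad\mm(\one_{r\geq\delta})\to0 .
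\end{equation}
Indeed, the sites with $r\leq\ell/N$ have mass $O(\log\ell/\ell)$. Elsewhere the sum is a Riemann sum, and polar coordinates in the normal planes give $dx=(1+O(r))\,r\,dr\,d\theta\,dz$.

\subsection{The Replacement Lemma}

Let $D_k:=\{y\in N^{-1}\Z^d:|y|_\infty\leq k/N\}$, and let $\nu$ be the uniform measure on configurations. For $r(x)\leq2r_0$, let $\Pi_x$ denote averaging over all permutations of the sites of $x+D_{k+1}$. Exchanges along the bonds of this box generate these permutations. Hence there is $C_k<\infty$, depending only on $k$ and $d$, such that for all $\varphi$
\begin{equation}\label{eq:gap}
\sum_{r(x)\leq2r_0}\nu\big[(\varphi-\Pi_x\varphi)^2\big]\leq C_kN^{-2}\,\nu[-\varphi L^N\varphi].
\end{equation}
We fix $k=k_N\to\infty$ so slowly that $k\leq\ell$ and $C_k\leq\ell$. A bar denotes the block average: $\overline g(x):=|D_k|^{-1}\sum_{y\in D_k}g(x+y)$, taken componentwise for functions on bonds. Put
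\[
\sigma^\eta(x,i):=\tfrac12\big(\eta(x)-\eta(x+e_i)\big)^2,\qquad
\W_x(\eta):=\sum_{i=1}^d\big|\overline{\sigma^\eta}(x,i)-\sigma(\overline\eta(x))\big| .
\]

\begin{lemma}\label{lem:replace}
The variable $Y:=\int_0^T\mm(\W(\eta_t))\,dt$ is negligible.
\end{lemma}

\begin{proof}
After a uniform permutation of a box with particle density $u$, the law of any four distinct sites is within $O(k^{-d})$ of the Bernoulli($u$) product law. Computing second moments of $\overline{\sigma^\eta}-\sigma(u)$ and $\overline\eta-u$ gives $\Pi_x\W_x\leq C/k$.

Put $\W'_x:=\W_x-\Pi_x\W_x$. If $\nu[\varphi^2]=1$, then
\[
\nu[\W_x'\varphi^2]=\nu\big[\W'_x\big(\varphi^2-(\Pi_x\varphi)^2\big)\big]\leq C\,\nu\big[(\varphi-\Pi_x\varphi)^2\big]^{1/2}.
\]
Let $V:=\ell^{-1/2}\sum_{r(x)\leq2r_0}\hr(x)^{-2}\W'_x$. By \eqref{eq:gap} and Young's inequality,
\[
\nu[V\varphi^2]+\nu[\varphi L^N\varphi]\leq CC_k\,\ell^{-1}N^{d-2}\|\hr^{-2}\|^2\leq CN^d .
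\]
The Feynman--Kac bound \cite[Appendix 1, Lemma 7.2]{KL} states that $\log\E_\nu\exp\int_0^TV(\eta_t)dt$ is at most $T$ times the supremum of the left side over such $\varphi$. Any initial law has density at most $2^{|\Omega^N|}$ with respect to $\nu$. Therefore
\[
\log\E\exp(N^d\ell^{1/2}Y)\leq CN^d(1+\ell^{1/2}/k).
\]
By Jensen's inequality, $\Psi_N(cY)\leq Cc(\ell^{-1/2}+1/k)$ for $0\leq c\leq\ell^{3/2}$. For $c<0$ use $Y\geq0$.
\end{proof}

\section{Upper Bound via a Radial Gauge}\label{sec:upper}

\subsection{Forcing Fields}

A smooth function on $[0,T]\times\Sigma\times[0,1]$ is \underline{admissible} if, for some $\eps\in(0,\frac12]$, it vanishes whenever $t\leq\eps$ or $s\geq1-\eps$. Fix a smooth $\chi(r)\in[0,1]$ equal to $1$ for $r\leq r_0/2$ and to $0$ for $r\geq r_0$. For admissible $\alpha$ and $f$, with a common $\eps$, define
\[
\F[\alpha,f]:=\chi\,\frac{\alpha\,\boldsymbol\theta-f\,\boldsymbol r}{r},\qquad
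h[f]:=\ell\,\chi\int_0^{s}f(t,z,s')\,ds' .
\]
Both are smooth on $\Omega$, and $\F[\alpha,f]$ is supported in $\{N^{\eps-1}\leq r\leq r_0\}$. Constants may now depend on $\alpha$, $f$ and $\eps$. We shall often use
\begin{equation}\label{eq:small}
\frac1{Nr}\leq2N^{-\eps}\leq2\hr^{\,\eps}\qquad\text{on }\{r\geq\tfrac12N^{\eps-1}\}.
\end{equation}

\begin{lemma}\label{lem:fields}
With $\F=\F[\alpha,f]$ and $h=h[f]$, we have $|\nabla^n\F|\leq Cr^{-1-n}$ for $n\leq2$, and
\begin{align}
&\dv^N\F=\chi\,\frac{\p_sf}{\ell r^2}+O(\hr^{\,\eps-2}),\label{eq:div}\\
&|h|+|\p_th|+\big|\nabla^Nh-\F[0,f]\big|\leq C\hr^{\,\eps-1}.\label{eq:grad}
\end{align}
\end{lemma}

\begin{proof}
Use local coordinates $x=z+y_1n_1(z)+y_2n_2(z)$, where $(n_1,n_2)$ is an oriented orthonormal normal frame. Then $r=|y|$, the vectors $\boldsymbol r$ and $\boldsymbol\theta$ form the polar frame in $y$, and $\nabla s=-\boldsymbol r/(\ell r)$ for $r>1/N$. This gives the bounds on $\nabla^n\F$.

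The Jacobian of these coordinates is smooth and positive, and $\F$ is tangent to the planes $\{z=\text{const}\}$. Hence
\[
\dv\F=\dv_y\F+O(|\F|)=-\frac1r\p_r(\chi f)+O(r^{-1})=\chi\frac{\p_sf}{\ell r^2}+O(r^{-1}).
\]
Passing to $\dv^N$ adds $O(N^{-1}r^{-3})$ on $\{r\geq\frac12N^{\eps-1}\}$, and all terms vanish elsewhere. So \eqref{eq:div} follows from \eqref{eq:small}.

The functions $h$ and $\p_th$ are $O(\ell s)=O(\log(1/\hr))$. The same bound holds for the terms of $\nabla h$ in which the derivative falls on $\chi$ or on $z$. The remaining term of $\nabla h$ is $\F[0,f]$. Finally $|\nabla^2h|\leq C(\ell+r^{-2}\one_{r\geq N^{\eps-1}})$, so \eqref{eq:small} bounds $\nabla^Nh-\nabla h$ by $C\hr^{\,\eps-1}$.
\end{proof}

\subsection{The Basic Identity and the Upper Bound}

For $\F=\F[\alpha,f]$, let $\PP_\F$ be the law with density $\mathcal E(\F/\ell)$ with respect to $\PP$. Put
\begin{equation}\label{eq:K}
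\mathcal R:=\frac\ell{N^d}\log\mathcal E(\F/\ell),\qquad
K(u):=(\alpha^2+f^2)\,\sigma(u)+\p_sf\,\big(u-\rho_t(z)\big).
\end{equation}
The coefficients of $K$ are smooth functions of $(t,z,s)$. We write $\iiint$ for integration in these variables over $[0,T]\times\Sigma\times[0,1]$.

\begin{proposition}\label{prop:identity}
For all admissible $\alpha$ and $f$,
\begin{equation}\label{eq:identity}
\Q^\circ(\F[\alpha,0])\simeq\mathcal R+\frac12\int_0^T\mm\big(K(\overline\eta_t)\big)dt .
\end{equation}
Consequently
\begin{equation}\label{eq:identity2}
\Psi_N\big(\Q^\circ(\F[\alpha,0])\big)=\frac\ell{N^d}\log\E_\F\exp\Big(\frac{N^d}{2\ell}\int_0^T\mm\big(K(\overline\eta_t)\big)dt\Big)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: Adding the radial field.} By \eqref{eq:sums}, $\|\hr^{\,\eps-1}\|=O(1)$. So \eqref{eq:cons} and \eqref{eq:grad} show that $\Q^\circ(\nabla^Nh[f])$ is negligible. By \eqref{eq:sgQ} and \eqref{eq:grad}, so is $\Q^\circ(\F[0,f]-\nabla^Nh[f])$. Using \eqref{eq:QM},
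\[
\Q^\circ(\F[\alpha,0])\simeq\Q^\circ(\F)=\M(\F)+\frac12\int_0^T\la\dv^N\F_t,\eta_t^\circ\ra dt .
\]

\textit{Step 2: Expansion.} We have $\|\F_t\|_\infty\leq CN$ and $\|\F_t\|^2\leq C\ell$. Expanding $\Upsilon$ in \eqref{eq:girsanov} therefore gives
\[
\M(\F)=\mathcal R+\frac1{2\ell}\int_0^T\la\F_t^2,\sigma^{\eta_t}\ra dt+O(1/\ell).
\]
Next, if $g_t$ is deterministic and $|g_t|\leq C\hr^{\,\eps-2}$, then $\int_0^T\la g_t,\eta^\circ_t\ra dt$ is negligible. Indeed, the sites with $r\leq\delta$ contribute at most $C\delta^\eps$ by \eqref{eq:sums}. On the other sites $g$ is bounded, so their contribution is negligible, and $\delta$ is arbitrary. By \eqref{eq:div},
\[
\Q^\circ(\F[\alpha,0])\simeq\mathcal R+\frac1{2\ell}\int_0^T\Big(\la\F_t^2,\sigma^{\eta_t}\ra+\la\chi r^{-2}\p_sf,\eta_t^\circ\ra\Big)dt .
\]

\textit{Step 3: Replacement.} By \eqref{eq:small}, the coefficients $\F_i^2$ and $\chi r^{-2}\p_sf$ differ from their block averages by $O(kN^{-\eps}\hr^{-2})$. We may therefore replace $\sigma^\eta$ and $\eta^\circ$ by their block averages, at a deterministic cost $o(1)$. Lemma \ref{lem:replace} then replaces $\overline{\sigma^\eta}$ by $\sigma(\overline\eta)$, and $\sum_i\F_i^2=\chi^2(\alpha^2+f^2)r^{-2}$. By \eqref{eq:riemann} we may replace $\chi$ by $1$. By \eqref{eq:riemann} and Lemma \ref{lem:mean} we may replace $\overline{\rho^N_t}(x)$ by $\rho_t(z(x))$, since only $t\geq\eps$ contributes. This proves \eqref{eq:identity}.

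The left side of \eqref{eq:identity} has finite seminorm by \eqref{eq:sgQ}, so Lemma \ref{lem:stab} gives \eqref{eq:identity2}.
\end{proof}

Bounding $K$ by its maximum in \eqref{eq:identity2} and using \eqref{eq:riemann}, we obtain the upper bound: for all admissible $\alpha$ and $f$,
\begin{equation}\label{eq:upper}
\limsup_N\Psi_N\big(\Q^\circ(\F[\alpha,0])\big)\leq\pi\iiint\max_{u\in[0,1]}K(u).
\end{equation}

\section{Matching Lower Bound and Proof of the Main Results}\label{sec:lower}

Given admissible $\alpha$ and $f$, define $U(t,z,s)\in(0,1)$ for $t>0$ by
\begin{equation}\label{eq:U}
\log\frac{U}{1-U}=\log\frac{\rho_t(z)}{1-\rho_t(z)}+2\int_0^sf(t,z,s')\,ds' .
\end{equation}
Equivalently, $\p_sU=2f\sigma(U)$ and $U|_{s=0}=\rho_t(z)$. For this profile, diffusion balances the radial part of the forcing. The following estimate is proved in Section \ref{sec:conc}.

\begin{proposition}\label{prop:conc}
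\textup{\textbf{[Concentration on All Scales]}} For $\F=\F[\alpha,f]$,
\[
\lim_{N\to\infty}\E_\F\int_0^T\mm\big(|\overline\eta_t-U|\big)dt=0 .
\]
\end{proposition}

The polynomial $K$ is uniformly Lipschitz on $[0,1]$. Jensen's inequality in \eqref{eq:identity2} and Proposition \ref{prop:conc} therefore give
\begin{equation}\label{eq:lower}
\liminf_N\Psi_N\big(\Q^\circ(\F[\alpha,0])\big)\geq\pi\iiint K(U).
\end{equation}

\subsection{Finite Time Horizon}

\begin{proof}[Proof of Theorem \ref{th:general}]
\textit{Step 1: Reduction to admissible fields.} We have $X_N(\ba)=\Q^\circ(\ba)$. In \eqref{eq:vortex}, the terms $\nabla^N\psi$ and $\bb$ give negligible contributions by \eqref{eq:cons} and \eqref{eq:sgQ}. For admissible $\alpha$, including $\alpha=0$, \eqref{eq:sgQ} and \eqref{eq:riemann} then give
\begin{equation}\label{eq:approx}
\sg{X_N(\ba)-\Q^\circ(\F[\alpha,0])}^2\leq4\pi\iiint(\kappa-\alpha)^2 .
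\end{equation}

\textit{Step 2: Choice of the profiles.} For $t>0$ and $z\in\Sigma$, let $U_*(t,z,\cdot)$ and $f_*(t,z,\cdot)$ be given by Proposition \ref{prop:opt} with $(\gamma,\lambda)=(\rho_t(z),\kappa(z))$. Let $K_*$ be \eqref{eq:K} with $(\alpha,f)=(\kappa,f_*)$. By that proposition, $U_*$ and $f_*$ are related by \eqref{eq:U}, $f_*|_{s=1}=0$, and
\begin{equation}\label{eq:match}
\max_uK_*(u)=K_*(U_*),\qquad\pi\int_0^1K_*(U_*)\,ds=\Lambda_{\rho_t(z)}(\kappa(z)).
\end{equation}
Fix a small $\delta>0$. The function $\p_sf_*$ is continuous, hence bounded, on $\{t\geq\delta\}$. Choose admissible $\alpha_n$ and $g_n$ converging boundedly and almost everywhere to $\kappa\one_{t\geq\delta}$ and $\p_sf_*\one_{t\geq\delta}$, with $|\alpha_n|\leq\|\kappa\|_\infty$. Then $f_n:=-\int_s^1g_n\,ds'$ is admissible and converges in the same sense to $f_*\one_{t\geq\delta}$. The profiles \eqref{eq:U} of $f_n$ converge almost everywhere to $U_*$ on $\{t\geq\delta\}$.

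By \eqref{eq:match} and dominated convergence, the right sides of \eqref{eq:upper} and \eqref{eq:lower} for $(\alpha_n,f_n)$ both converge to $\int_\delta^T\int_\Sigma\Lambda_{\rho_t(z)}(\kappa(z))\,dz\,dt$. Lemma \ref{lem:stab} and \eqref{eq:approx} now yield
\[
\limsup_N\Big|\Psi_N(X_N(\ba))-\int_\delta^T\!\!\int_\Sigma\Lambda_{\rho_t(z)}(\kappa(z))\,dz\,dt\Big|\leq C\sqrt\delta,
\]
where $C$ depends only on $T$, $|\Sigma|$ and $\|\kappa\|_\infty$. Letting $\delta\to0$ proves \eqref{eq:general}.

\textit{Step 3: Large deviations.} Vortex fields on $\Sigma$ form a vector space, so \eqref{eq:general} applies to $\sum_i\lambda_i\ba_i$. By Proposition \ref{prop:opt}, $\Lambda_\gamma$ is $C^1$ with $|\Lambda_\gamma'(\lambda)|\leq\frac\pi2|\lambda|$. Hence $\lambda\mapsto\mathcal H(\sum_i\lambda_i\kappa_i)$ is finite and differentiable on $\R^n$. When the limiting logarithmic moment generating function has these two properties, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation principle, with its Legendre transform as good rate function.
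\end{proof}

\begin{proof}[Proof of Theorem \ref{th:winding} and Corollary \ref{cor:slit}]
In equilibrium $\rho^N_t\equiv\gamma$, and all currents have mean zero. For the winding number, $\mathcal H(\lambda\kappa)=T\Lambda_\gamma(\lambda)$. For $N^{-d}\mathcal N_T(S)$, Lemma \ref{lem:cross} gives $\mathcal H(\lambda\kappa)=T|\p S|\Lambda_\gamma(\lambda/2\pi)$. The Legendre transforms at $JT$ are $TF_\gamma(J)$ and $T|\p S|F_\gamma(2\pi J/|\p S|)$. By Proposition \ref{prop:explicit}, $F_\gamma$ is continuous, is nondecreasing on $[0,\infty)$, and equals $F^\uparrow$ on $(0,\infty)$. The tail asymptotics follow.
\end{proof}

\subsection{Long Times}\label{sec:long}

\begin{proof}[Proof of Theorem \ref{th:long}]
Let $\eta$ range over configurations with $n_N$ particles. Put
\[
\Phi_N(t,\eta):=\frac\ell{N^d}\log\E_\eta\exp\Big(\frac{N^d}\ell\la\Q_t,\ba\ra\Big),\qquad H:=\int_\Sigma\Lambda_\gamma(\kappa(z))\,dz .
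\]

\textit{Step 1: The mean is sublinear in time.} We have
\[
\E_\eta\la\Q_t,\ba\ra=\la\psi,\rho_t^N-\rho_0^N\ra-\frac12\int_0^t\la\V_\kappa+\bb,\nabla^N\rho^N_{t'}\ra dt' .
\]
For $\delta\leq1$, $\|\V_\kappa\one_{r\leq\delta}\|_1\leq C\delta$ and $\|\V_\kappa\one_{r>\delta}+\bb\|\leq C/\delta$. By the two bounds in Lemma \ref{lem:mean}, the mean is at most $C+C\delta(1+t)+C\sqrt t/\delta$ in absolute value. With $\delta=(1+t)^{-1/4}$ this is $C(1+t)^{3/4}$. Together with Lemma \ref{lem:gauss} and Jensen's inequality, it also gives $|\Phi_N(t,\eta)|\leq C(1+t)$. These bounds are uniform in $N$ and $\eta$.

\textit{Step 2: Iteration.} Every sequence of such configurations has a subsequence satisfying (I), with a profile $\rho_0$ of mean $\gamma$. As $t\to\infty$, $\rho_t\to\gamma$ uniformly on $\Sigma$, and uniformly over these profiles. Theorem \ref{th:general}, Step 1 and the joint continuity of $\Lambda$ imply
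\[
\lim_{\tau\to\infty}\ \limsup_N\ \max_\eta\big|\tau^{-1}\Phi_N(\tau,\eta)-H\big|=0 .
\]
The Markov property at the multiples of $\tau$ gives
\[
|\Phi_N(T_N,\eta)-T_NH|\leq T_N\max_{\eta'}\big|\tau^{-1}\Phi_N(\tau,\eta')-H\big|+C(1+\tau).
\]
Divide by $T_N$, let $N\to\infty$, and then let $\tau\to\infty$. The convergence is uniform in $\eta$, so it holds for any initial law on these configurations. The last assertion of the theorem follows from the G\"artner--Ellis theorem.
\end{proof}

\section{Concentration Estimate for the Tilted Dynamics}\label{sec:conc}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Put $G:=\F/\ell$, so that $|G|\leq C/(\ell\hr)$.

\textit{Step 1: Entropy of the tilt.} By Jensen's inequality and \eqref{eq:mart}, the entropy of $\PP_\F$ relative to $\PP$ is at most
\[
\log\E[\mathcal E(G)^2]\leq\log\E e^{N^d\M(2G)}\leq CN^d/\ell .
\]
The entropy inequality gives $c\,\E_\F|Y|\leq C+\max_\pm\Psi_N(\pm cY)$ for all $c>0$. Thus $\E_\F|Y|\to0$ whenever $Y$ is negligible. With Lemma \ref{lem:gauss} it also gives
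\begin{equation}\label{eq:macro}
\E_\F|\la g,\eta^\circ_t\ra|\leq C\ell^{-1/2}\|g\|\qquad\text{for all }g\text{ and }t\leq T.
\end{equation}

\textit{Step 2: An equation for the error.} The functions $\p_sU=2f\sigma(U)$ and $\alpha\sigma(U)$ are admissible. Define
\[
v:=\ell^{-1}h[\p_sU]=\chi\cdot(U-\rho_t(z)),\qquad\xi_t:=\eta_t^\circ-v_t .
\]
Then $|\xi|\leq2$, and $\|v_t\|_1\leq C/\ell$ by \eqref{eq:grad}. Under $\PP_\F$,
\[
d\Q_t=\Big(-\frac12\nabla^N\eta_t+\sigma^{\eta_t}G_t+O(G_t^2/N)\Big)dt+d\widetilde\M_t,
\]
where $\widetilde\M$ is a martingale. Its components on different bonds are orthogonal, and each has predictable quadratic variation growing at rate at most $C$. By \eqref{eq:small}, $G^2/N=O(\hr^{\,\eps-1}/\ell)$. By \eqref{eq:grad},
\[
\sigma(U)G=\ell^{-1}\F[\alpha\sigma(U),0]+\tfrac12\nabla^Nv+O(\hr^{\,\eps-1}/\ell).
\]
Since $d\eta=-\dv^Nd\Q$ and $\p_t\rho^N=\frac12\Delta^N\rho^N$, we obtain
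\begin{equation}\label{eq:xi}
d\xi_t=\Big(\frac12\Delta^N\xi_t-\dv^Nj_t+g_t\Big)dt-\dv^Nd\widetilde\M_t .
\end{equation}
Here $j$ is supported in $\{r\leq r_0+1/N\}$, and by \eqref{eq:div} and \eqref{eq:grad},
\[
j=(\sigma^\eta-\sigma(U))\,G+O(\hr^{\,\eps-1}/\ell),\qquad
g:=-\p_tv-\ell^{-1}\dv^N\F[\alpha\sigma(U),0]=O(\hr^{\,\eps-2}/\ell).
\]

We now take block averages. On the block around $x$, the fields $G$ and $\sigma(U)G$ oscillate by at most $CkN^{-\eps}/(\ell\hr(x))$. The block average of $\hr^{\,\eps-1}$ is at most $C\hr^{\,\eps-1}$ if $r\geq2\sqrt d\,k/N$. Otherwise it is at most $N^{1-\eps}\leq CkN^{-\eps}/\hr$. Also $kN^{-\eps}\leq\hr^{\,\eps/2}$ for large $N$. Since $\sigma$ is $1$-Lipschitz on $[0,1]$,
\begin{equation}\label{eq:j}
|\overline j_t|\leq\frac{C}{\ell\hr}\,\one_{r\leq2r_0}\big(|\overline\xi_t|+\omega_t\big),\qquad
\omega_t:=\W(\eta_t)+\big|\overline{\rho_t^N}+\overline v_t-U\big|+\hr^{\,\eps/2}.
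\end{equation}
Define
\[
w(x):=\int_0^T\E_\F|\overline\xi_t(x)|\,dt,\qquad w_0(x):=\int_0^T\E_\F\,\omega_t(x)\,dt .
\]
We claim that $\mm(w_0)\to0$. For the first term of $\omega$ this follows from Lemma \ref{lem:replace} and Step 1. For the third it follows from \eqref{eq:riemann}. For the second, $|\overline v-v|\leq CkN^{-\eps}$, so on $\{r\leq r_0/2\}$ the term equals $|\overline{\rho^N_t}-\rho_t(z)|+o(1)$. Now apply Lemma \ref{lem:mean}, \eqref{eq:riemann} and dominated convergence in $t$.

As $|\overline\eta_t-U|\leq|\overline\xi_t|+\omega_t$, it remains to prove that $\mm(w)\to0$.

\textit{Step 3: Duhamel's formula.} Let $P_\tau$ and $R_\tau$ be the kernels of Appendix \ref{app:heat}, with a cutoff supported in $\{|y|\leq r_0\}$. Fix $\tau_0\in(0,\min(1,T))$. For $t\in[\tau_0,T]$ and $r(x)\leq2r_0$, \eqref{eq:xi} gives
\begin{equation}\label{eq:duhamel}
\overline\xi_t(x)=P_{\tau_0}*\overline\xi_{t-\tau_0}(x)+\int_0^{\tau_0}\Big(R_\tau*\overline\xi_{t-\tau}+P_\tau*\overline g_{t-\tau}-P_\tau*\dv^N\overline j_{t-\tau}\Big)(x)\,d\tau+Z_t(x),
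\end{equation}
where $Z_t(x):=\int_{t-\tau_0}^t\la\nabla^N\overline P_{t-t'}(\cdot-x),d\widetilde\M_{t'}\ra$. We bound the terms uniformly in $t$ and $x$.
\begin{itemize}
\item The kernel $P_{\tau_0}$ is bounded uniformly in $N$. By \eqref{eq:macro} and $\|v_t\|_1\leq C/\ell$, the first term tends to zero in $L^1(\PP_\F)$.
\item The term with $R_\tau$ is at most $C\tau_0$ in absolute value.
\item A dyadic decomposition with \eqref{eq:heat} and \eqref{eq:sums} gives $P_\tau*\hr^{\,\eps-2}\leq C\tau^{\eps/2-1}$. So the term with $g$ is $O(1/\ell)$.
\item We have $\p_\tau\|\overline P_\tau\|^2=-\|\nabla^N\overline P_\tau\|^2-2\la\overline P_\tau,\overline R_\tau\ra$, and the last term is bounded. Also $\|\overline P_0\|^2=N^d/|D_k|$. Hence
\[
\E_\F Z_t(x)^2\leq CN^{-d}\int_0^{\tau_0}\|\nabla^N\overline P_\tau\|^2d\tau\leq C(k^{-d}+N^{-d})\to0 .
\]
\item In the term with $j$ we sum by parts. By \eqref{eq:heat}, $\int_0^1|\nabla^NP_\tau(y)|\,d\tau\leq C(|y|+1/N)^{1-d}$.
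\end{itemize}
Take absolute values and expectations in \eqref{eq:duhamel}, integrate in $t$, and insert \eqref{eq:j}. The times $t<\tau_0$ contribute at most $2\tau_0$ to $w$. Uniformly for $r(x)\leq2r_0$, we get
\begin{equation}\label{eq:volterra}
w(x)\leq C\tau_0+o(1)+\frac{C_1}{\ell}\,N^{-d}\sum_{r(y)\leq2r_0}\frac{w(y)+w_0(y)}{\hr(y)\,(|x-y|+1/N)^{d-1}},
\end{equation}
where $C$ and $C_1$ do not depend on $\tau_0$.

\textit{Step 4: Contraction.} Let $M:=2C_0C_1$, with $C_0$ from Lemma \ref{lem:kernel}, and let $\beta:=M/\ell$. On $\{r\leq2r_0\}$ the weight $\hr^{\,\beta}=e^{-Ms}$ lies in $[e^{-M},1]$. Multiply \eqref{eq:volterra} by $\hr(x)^\beta$, integrate against $\mm$, and sum first over $x$ using Lemma \ref{lem:kernel}. This gives
\[
\mm(\hr^{\,\beta}w)\leq C\tau_0+o(1)+\frac{C_0C_1}{\beta\ell}\,\mm\big(\hr^{\,\beta}(w+w_0)\big).
\]
The coefficient of the last term equals $\frac12$, and $\mm(w_0)\to0$. Therefore $\limsup_N\mm(w)\leq2Ce^M\tau_0$. Letting $\tau_0\to0$ finishes the proof.
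\end{proof}

\appendix

\section{Analysis of Cost Functionals}

\begin{proposition}\label{prop:opt}
The first supremum in \eqref{eq:Lambda} is attained at a unique $U$, which is smooth. The function $f:=U'/(2\sigma(U))$ satisfies $f(1)=0$. With $K(s,u):=(\lambda^2+f^2)\sigma(u)+f'\cdot(u-\gamma)$,
\[
\max_uK(s,u)=K(s,U(s)),\qquad\pi\int_0^1K(s,U(s))\,ds=\Lambda_\gamma(\lambda).
\]
The functions $U$, $f$ and $f'$ depend continuously on $(\gamma,\lambda)$ in the uniform norm. The function $\Lambda$ is jointly continuous, and $\Lambda_\gamma'(\lambda)=2\pi\lambda\int_0^1\sigma(U)\,ds$.
\end{proposition}

\begin{proof}
Substitute $2U-1=\sin\phi$, the change of variable behind the arcsine formula of \cite{CLL}. The functional in \eqref{eq:Lambda} becomes $\frac\pi4\int_0^1(\lambda^2\cos^2\phi-\phi'^2)ds$. By symmetry assume $\phi_0:=\arcsin(2\gamma-1)\geq0$. The direct method gives a maximizer among all $\phi\in H^1(0,1)$ with $\phi(0)=\phi_0$. Replacing $\phi$ by $\min(\operatorname{dist}(\phi,\pi\Z),\phi_0)$ does not decrease the functional, so we may assume $0\leq\phi\leq\phi_0$. The maximizer is smooth and solves
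\begin{equation}\label{eq:pendulum}
\phi''=\lambda^2\sin\phi\cos\phi,\qquad\phi(0)=\phi_0,\qquad\phi'(1)=0 .
\end{equation}

Let $\phi$ be any solution of \eqref{eq:pendulum} with $|\phi|<\pi/2$, and define $U$ and $f$ from it. Then $f=\phi'/\cos\phi$ and $\sigma'(U)=-\sin\phi$. So \eqref{eq:pendulum} reads $f'+(\lambda^2+f^2)\sigma'(U)=0$ with $f(1)=0$. Hence $U(s)$ maximizes the concave function $K(s,\cdot)$. For any competitor $V$ we have $-V'^2/(4\sigma(V))\leq f^2\sigma(V)-fV'$, with equality exactly when $V'=2f\sigma(V)$. Integrating by parts,
\[
\int_0^1\Big(\lambda^2\sigma(V)-\frac{V'^2}{4\sigma(V)}\Big)ds\leq\int_0^1K(s,V)\,ds\leq\int_0^1K(s,U)\,ds .
\]
Equality holds throughout if and only if $V=U$. This proves the first assertions, and also the uniqueness of solutions of \eqref{eq:pendulum} with $|\phi|<\pi/2$.

These solutions satisfy $|\phi|\leq|\phi_0|$ and are bounded in $C^3$, locally uniformly in $(\gamma,\lambda)$. Compactness and uniqueness give continuous dependence in $C^2$. Finally, $\Lambda_\gamma(\lambda')-\Lambda_\gamma(\lambda)$ lies between the values of $\pi(\lambda'^2-\lambda^2)\int_0^1\sigma(U)ds$ at the two maximizers. This gives the derivative.
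\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
The function $\Lambda_\gamma$ is even and convex, with $\pi\sigma(\gamma)\lambda^2\leq\Lambda_\gamma(\lambda)\leq\pi\lambda^2/4$. So $F_\gamma$ is finite, even and convex, and $F_{1/2}(J)=J^2/\pi$. Given $J>0$, choose $\lambda>0$ with $\Lambda_\gamma'(\lambda)=J$, and let $U$ and $\phi$ be as above. Then
\begin{equation}\label{eq:Fformula}
F_\gamma(J)=\lambda J-\Lambda_\gamma(\lambda)=\frac\pi4\int_0^1(\lambda^2\cos^2\phi+\phi'^2)\,ds .
\end{equation}

\textit{Step 1: Identification with $F^\uparrow$.} For $(\rho,q)$ as in \eqref{eq:Fup}, use $|q|^2/(2\sigma)\geq\lambda q\cdot\V-\frac12\lambda^2\sigma|\V|^2$ and drop the angular derivative of $\rho$. Write $|x|=e^{-s}$ and apply \eqref{eq:Lambda} on each ray. This shows that the cost is at least $\lambda J-\Lambda_\gamma(\lambda)$. Equality holds for $\rho=U(s)$ and $q=\lambda\sigma(\rho)\V$ on $A$. This $\rho$ extends by a constant to a $C^1$ function on $B_1$, because $U'(1)=0$.

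\textit{Step 2: Elliptic integrals.} Assume $\phi_0>0$, so that $m=\sin\phi_0$. Put $b:=\sin\phi(1)$. Uniqueness for the Cauchy problem at $s=1$ gives $b>0$, and then \eqref{eq:pendulum} shows that $\phi$ is strictly decreasing. The first integral of \eqref{eq:pendulum} is $\phi'^2=\lambda^2(\sin^2\phi-b^2)$. Taking $y=\sin\phi$ as variable,
\[
\lambda=\int_b^m\frac{dy}{\sqrt{(1-y^2)(y^2-b^2)}},\qquad
J=\frac{\pi\lambda}2\int_0^1\cos^2\phi\,ds=\frac\pi2\int_b^m\sqrt{\frac{1-y^2}{y^2-b^2}}\,dy .
\]
By \eqref{eq:Fformula}, $F_\gamma(J)=\frac\pi4\lambda^2(1-b^2)$. The substitution $y=b\cosh a$ shows that the last integral is strictly decreasing in $b$. This proves \eqref{eq:param}.

\textit{Step 3: Asymptotics.} As $\lambda\to0$ we have $U\to\gamma$, so $\Lambda_\gamma'(\lambda)\sim2\pi\sigma(\gamma)\lambda$. This gives the behaviour at $J=0$. Next, $\int_b^\infty(y/\sqrt{y^2-b^2}-1)\,dy=b$, and therefore
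\[
\frac\pi2\lambda-J=\frac\pi2\int_b^m\frac{y^2\,dy}{\sqrt{(1-y^2)(y^2-b^2)}}=\frac\pi2\big(1-\sqrt{1-m^2}\big)+O(b).
\]
Also $\lambda\sqrt{1-m^2}\leq\operatorname{arcosh}(m/b)$, so $b$ is exponentially small in $\lambda\geq2J/\pi$. Since $1-m^2=4\sigma(\gamma)$, \eqref{eq:largeJ} follows.
\end{proof}

\section{Heat Kernel and Mean Density}\label{app:heat}

The facts in this appendix are standard. Let $p_\tau$ solve $\p_\tau p=\frac12\Delta^Np$ on $N^{-1}\Z^d$ with $p_0=N^d\one_{\{0\}}$. Convolutions carry the factor $N^{-d}$. Fix an even smooth cutoff $\zeta$ with values in $[0,1]$ and small support, equal to $1$ near $0$. Put
\[
P_\tau:=\zeta p_\tau,\qquad R_\tau:=\tfrac12\Delta^NP_\tau-\p_\tau P_\tau=\tfrac12\big(\Delta^N(\zeta p_\tau)-\zeta\Delta^Np_\tau\big).
\]
Then $\|P_\tau\|_1\leq1$. For $\tau\leq1$ and each $n\geq0$,
\begin{equation}\label{eq:heat}
|(\nabla^N)^nP_\tau(y)|\leq C\big(\sqrt\tau+|y|+1/N\big)^{-d-n},\qquad|(\nabla^N)^nR_\tau(y)|\leq C .
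\end{equation}
To see this, work in lattice units with $t=N^2\tau$. An $n$-th difference of the transition probability has Fourier transform $a(\vartheta)\exp(-t\sum_i(1-\cos\vartheta_i))$ on $[-\pi,\pi]^d$, where $a$ is a trigonometric polynomial with $a(\vartheta)=O(|\vartheta|^n)$. Its derivatives of order $n'$ are bounded by $C(1+t)^{(n'-n)/2}e^{-ct|\vartheta|^2}$, so they have integral at most $C(1+t)^{(n'-n-d)/2}$. Taking $n'=0$ and $n'=d+n$ gives the first bound for $p_\tau$. Both bounds in \eqref{eq:heat} follow, because $\zeta$ is constant near $0$.

\begin{lemma}\label{lem:mean}
For any initial law, $\int_0^\infty\|\nabla^N\rho^N_t\|^2dt\leq C$. On each compact subset of the interior of $\Omega$, $|\nabla^N\rho^N_t|\leq C(1+t^{-1/2})$. Under \textup{(I)}, $\rho^N_t(x)-\rho_t(x)\to0$ locally uniformly for $t>0$ and $x$ in the interior of $\Omega$.
\end{lemma}

\begin{proof}
We have $\p_t\rho^N=\frac12\Delta^N\rho^N$, so $\p_t\|\rho^N\|^2=-\|\nabla^N\rho^N\|^2$. This gives the first bound. Given a compact subset of the interior, choose $\zeta$ with sufficiently small support. With $\tau_0=\min(t,1)$,
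\[
\rho^N_t=P_{\tau_0}*\rho^N_{t-\tau_0}+\int_0^{\tau_0}R_\tau*\rho^N_{t-\tau}\,d\tau
\]
near this set. By \eqref{eq:heat}, $|(\nabla^N)^n\rho_t^N|\leq C(1+t^{-n/2})$ there for $n=1,2$. Thus $\rho^N$ is locally equicontinuous in space and time.

Along a subsequence, $\rho^N$ converges locally uniformly to some $\tilde\rho$, and $\nabla^N\rho^N$ converges weakly in $L^2$. The weak limit is $\nabla\tilde\rho$. For smooth $\varphi$ on $[0,\infty)\times\Omega$ we may then pass to the limit in
\[
\la\rho^N_t,\varphi_t\ra-\la\rho_0^N,\varphi_0\ra=\int_0^t\Big(\la\rho^N,\p_t\varphi\ra-\frac12\la\nabla^N\rho^N,\nabla^N\varphi\ra\Big)dt' .
\]
So $\tilde\rho$ is a weak solution of finite energy of the Neumann or periodic problem with initial value $\rho_0$. Such a solution is unique, hence $\tilde\rho=\rho$.
\end{proof}

\section{Crossing Numbers as Vortex Fields}\label{app:cross}

Extend $S$ slightly beyond its boundary $\Sigma$. On a neighbourhood $O$ of $S$, let $g_2$ be the signed distance to the extension. Choose a smooth $g_1$ on $O$ such that
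\[
S=\{g_2=0,\ g_1\leq0\},\qquad\Sigma=\{g_1=g_2=0\},
\]
and such that $(\nabla g_1,\nabla g_2)$ is orthonormal on $\Sigma$. We orient the normal planes by this frame. Put
\[
\ba(x,i):=N\big(\one_{g_2(x+e_i)>0}-\one_{g_2(x)>0}\big)
\]
if the closed segment $[x,x+e_i]$ meets $S$, and $\ba(x,i):=0$ otherwise. We define $\mathcal N_T(S):=N^d\la\Q_T,\ba\ra$. Thus sites lying on $S$ are counted on its negative side.

\begin{lemma}\label{lem:cross}
The field $\ba$ is a vortex field with charge $-1/(2\pi)$.
\end{lemma}

\begin{proof}
Let $\Theta\in[-\pi,\pi)$ be the polar angle of $(g_1,g_2)$, with $\Theta=0$ on $\Sigma$. Put $\psi:=\zeta_0\Theta/(2\pi)$, where $\zeta_0\in C_c^\infty(O)$ equals $1$ near $S$. Off $S$, the gradient of $\Theta$ is
\[
W:=\frac{g_1\nabla g_2-g_2\nabla g_1}{g_1^2+g_2^2}.
\]
This field is smooth off $\Sigma$. In the normal coordinates of Lemma \ref{lem:fields}, $(g_1,g_2)=y+O(|y|^2)$. Hence $W=\boldsymbol\theta/r+O(1)$ and $|\nabla W|\leq Cr^{-2}$ near $\Sigma$.

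Let $C_2$ be large. If a bond with $r\geq C_2/N$ meets $S$, it lies in $\{g_1<0\}$, where $\Theta-2\pi\one_{g_2>0}$ is smooth with gradient $W$. If it does not meet $S$, then $\Theta$ itself is smooth along it. In both cases, for bonds near $S$ with $r\geq C_2/N$,
\[
\nabla^N\psi(x,i)=\ba(x,i)+\frac1{2\pi}\int_0^1W_i(x+ue_i)\,du .
\]
Away from $S$, $\ba=0$ and $\nabla^N\psi$ is bounded. For $r\leq C_2/N$, the fields $\ba$, $\nabla^N\psi$ and $\V_{-1/(2\pi)}$ are $O(N)$. Therefore $\bb:=\ba-\V_{-1/(2\pi)}-\nabla^N\psi$ satisfies $|\bb|\leq C(1+N^{-1}\hr^{-2})$. Since $\|\hr^{-2}\|\leq CN$ and $\psi$ is bounded, \eqref{eq:vortex} holds.
\end{proof}

\end{document}
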